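\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corl}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{tablenv}[prop]{Table}

\begin{document}

\title{On irregular prime divisors of the Euler numbers\\ in residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E_n$ be the $n$-th Euler number. An odd prime $p$ is called E-irregular if it
divides one of $E_2,E_4,\ldots,E_{p-3}$. Let $H$ be any proper subgroup of
$(\ZZ/m\ZZ)^*$. We prove that infinitely many E-irregular primes lie outside $H$.
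In particular, infinitely many are $\equiv 3 \pmod 4$ and infinitely many are
$\equiv 2 \pmod 3$. This is the full analogue of the theorems of Jensen, Montgomery,
and Mets\"ankyl\"a on Bernoulli numbers. The case $H=\{\pm1\}$, $m=8$ was proved by
Ernvall in 1975. The proof compares the product formula at two indices near a simple
zero of a $p$-adic $L$-function. We obtain the same conclusion for the $L$-values of
almost all imaginary quadratic fields and of all non-Galois quartic CM fields.
\end{abstract}

\section{Introduction}

The Euler numbers $E_n$ are the integers given by
\[
  \frac{1}{\cosh z}=\sum_{n=0}^\infty E_n\frac{z^n}{n!},\qquad |z|<\frac{\pi}{2}.
\]
They vanish for odd $n$. For even $n\ge0$ one has $(-1)^{n/2}E_n>0$ and
\begin{equation}\label{eq-euler-L}
  E_n=2\,L(-n,\chi),
\end{equation}
where $\chi$ is the nontrivial character modulo $4$. Their prime divisors are
classified in the same way as those of the Bernoulli numbers $B_n$.

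\begin{defin}\label{def-irr}
An odd prime $p$ is \textsl{E-irregular} if it divides one of
$E_2,E_4,\ldots,E_{p-3}$. It is \textsl{B-irregular}, that is, irregular in Kummer's
sense, if it divides the numerator of one of $B_2,B_4,\ldots,B_{p-3}$.
\end{defin}

The first E-irregular primes are $19,31,43,47,61$. Vandiver \cite{vandiver} proved
the first case of Fermat's last theorem for prime exponents which are not
E-irregular. The E-irregular primes are tied to the class group of $\QQ(\mu_{4p})$,
as the B-irregular primes are to that of $\QQ(\mu_p)$; see Ernvall and
Mets\"ankyl\"a \cite{em}. Carlitz \cite{carlitz} showed that there are infinitely
many of them. Ernvall \cite{ernvall83} extended this to generalized Bernoulli
numbers, and Luca, Pizarro-Madariaga, and Pomerance \cite{lpp} gave a lower bound for
the counting function.

For residue classes, much more has been known in the Bernoulli case. In 1915 Jensen
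\cite{jensen} proved that infinitely many B-irregular primes are $\equiv3\pmod4$.
Montgomery \cite{montgomery} found infinitely many $\not\equiv1\pmod m$ for any $m>2$.
Finally Mets\"ankyl\"a \cite{mets} found infinitely many outside any proper subgroup
of $(\ZZ/m\ZZ)^*$. In the Euler case, Ernvall \cite{ernvall75} proved in 1975 that
infinitely many E-irregular primes are $\not\equiv\pm1\pmod8$. Hu, Kim, Moree, and
Sha \cite[Section 1.2]{hkms}, who conjecture equidistribution, record this as the only
known result on the distribution of these primes in residue classes. Theorem
\ref{thm-euler} below gives Mets\"ankyl\"a's statement for the Euler numbers, for
every modulus and every proper subgroup.

The proofs for Bernoulli numbers rely on the denominator of $B_n$, which is known
explicitly and controls the residue class of the numerator. The Euler numbers have no
denominator. Moreover
\[
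  |E_n|\equiv1\pmod4\qquad\text{for all even } n,
\]
so every $E_n$ has an even number of prime factors $\equiv3\pmod4$, counted with
multiplicity. An example is $-E_{10}=19\cdot2659$. The residue of $E_n$ modulo $4$
therefore never reveals such a factor.

We use zeros of $p$-adic $L$-functions in place of denominators. Near a simple zero
one can change the exponent of $p$ in $E_n$ by one, while $E_n$ hardly changes at any
of finitely many other primes. Some further prime has to compensate for this. The
trivial zeros at the primes $p\equiv1\pmod4$ settle all subgroups except the one
defined by the congruence $a\equiv1\pmod4$. That subgroup is settled by one nontrivial
zero, at $p=19$.

In what follows $p$ and $q$ are primes, and the indices $n$ and $l$ are even.
We write $\ord_p$ for the valuation of $\QQ_p$. For a positive integer $N$ we put
\[
  T(N):=\{\,q \text{ prime}:\ q-1\mid N\,\}.
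\]

\section{Preliminaries}

We first isolate the properties of the Euler numbers that will be used.

\begin{defin}\label{def-adm}
A sequence $A=(A(n))_{n=2,4,6,\ldots}$ of nonzero rational numbers is
\textsl{admissible} if the following holds.
\begin{enumerate}
\item The sign of $A(n)$ depends only on $n$ modulo $4$.
\item For every prime $p$ and every even $l$ there is a continuous $\QQ_p$-valued
function $f_{p,l}$, depending only on $p$ and on $l$ modulo $p-1$, such that
\begin{equation}\label{eq-adm}
  f_{p,l}(n)\in A(n)\,(1+p^{n-1}\ZZ_p)\qquad
  \text{for even } n\ge2,\ n\equiv l \pmod{p-1}.
\end{equation}
Its domain is $\ZZ_p$ with at most finitely many points removed, none of which is a
positive integer.
\end{enumerate}
A prime $p$ is \textsl{$A$-irregular} if $\ord_pA(n)\ne0$ for some $n$ with
$p-1\nmid n$. We say that $f_{p,l}$ has \textsl{order} $e\in\ZZ$ at $\xi\in\ZZ_p$ if
$f_{p,l}(x)/(x-\xi)^e$ has a nonzero limit as $x\to\xi$.
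\end{defin}

Let $D<0$ be a fundamental discriminant and $\chi=\left(\frac{D}{\cdot}\right)$ its
character. For even $n\ge0$ set
\[
  A_D(n):=L(-n,\chi)\in\QQ .
\]
The functional equation gives $(-1)^{n/2}A_D(n)>0$. Let $\omega$ be the Teichm\"uller
character at $p$; for $p=2$ this means the nontrivial character modulo $4$. Products
of characters are taken to be primitive. In terms of the Kubota--Leopoldt
$L$-function we put
\begin{equation}\label{eq-def-f}
  f_{p,l}(x):=L_p(-x,\chi\omega^{l+1}).
\end{equation}
For the next theorem see \cite[Thms.~5.11 and 7.10]{washington}.

\begin{theorem}[Kubota--Leopoldt, Iwasawa]\label{thm-kl}
The function $f_{p,l}$ is analytic on $\ZZ_p$, except for a simple pole at $x=-1$ when
$\chi\omega^{l+1}$ is trivial. It satisfies
\begin{equation}\label{eq-interp}
  f_{p,l}(n)=(1-\chi(p)p^n)\,A_D(n)\qquad
  \text{for even } n\ge0,\ n\equiv l\pmod{p-1}.
\end{equation}
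If $p\nmid2D$, then there is a power series $G\in\ZZ_p[[X]]$ with
\begin{equation}\label{eq-iwasawa}
  f_{p,l}(x)=G\big((1+p|D|)^{-x}-1\big).
\end{equation}
\end{theorem}

Thus $A_D$ is admissible. If $\chi(p)=1$, then \eqref{eq-interp} shows that
$f_{p,0}(0)=0$. The order of this trivial zero was determined in \cite{fg}.

\begin{theorem}[Ferrero--Greenberg]\label{thm-fg}
Let $\chi$ be an odd primitive character and $p$ an odd prime with $\chi(p)=1$. Then
$L_p(s,\chi\omega)$ has a simple zero at $s=0$.
\end{theorem}

Other simple zeros can be detected modulo $p^2$. For the Bernoulli numbers this
criterion is given by Kellner \cite[Thm.~4.6 and Cor.~4.11]{kellner}. Part (2) of the
following lemma is its counterpart for $A_D$. Part (1) consists of the Kummer
congruences.

\begin{lemma}\label{lem-kummer}
Let $p\nmid2D$, and let $n,l\ge2$ be even.
\begin{enumerate}
\item We have $A_D(n)\in\ZZ_p$. If $n\equiv l\pmod{p-1}$, then
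$A_D(n)\equiv A_D(l)\pmod p$. If $p-1\mid n$, then
$A_D(n)\equiv(1-\chi(p))A_D(0)\pmod p$.
\item Suppose that
\begin{equation}\label{eq-nonsing}
  A_D(l)\equiv0\pmod p\qquad\text{and}\qquad A_D(l+p-1)\not\equiv A_D(l)\pmod{p^2}.
\end{equation}
Then $f_{p,l}$ has a simple zero in $\ZZ_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $t(x)=(1+p|D|)^{-x}-1$ is an analytic bijection $\ZZ_p\to p\ZZ_p$ whose
derivative does not vanish. Write $G=c_0+c_1X+\cdots$ in \eqref{eq-iwasawa}. Then
\[
  f_{p,l}(x)\equiv c_0+c_1t(x)\pmod{p^2}.
\]
So $f_{p,l}$ is $p$-integral and constant modulo $p$, and (1) follows from
\eqref{eq-interp}. Equation \eqref{eq-interp} also gives
$f_{p,l}(n)\equiv A_D(n)\pmod{p^2}$ for $n\ge2$, $n\equiv l\pmod{p-1}$. Hence
\eqref{eq-nonsing} implies $p\mid c_0$ and $p\nmid c_1$. By Weierstrass preparation,
$G$ is $X-\tau$ times a unit of $\ZZ_p[[X]]$, where $\tau\in p\ZZ_p$. The required
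zero is $t^{-1}(\tau)$.
\end{proof}

\begin{remark}\label{rem-irr}
By (1), a prime $p\nmid2D$ is $A_D$-irregular if and only if it divides one of
$A_D(2),A_D(4),\ldots,A_D(p-3)$. Up to finitely many primes, these are the
$\chi$-irregular primes of \cite{ernvall83}. By \eqref{eq-euler-L}, the
$A_{-4}$-irregular primes are exactly the E-irregular primes.
\end{remark}

Next we recall the local components of a primitive Dirichlet character $\psi$ of
conductor $m$. Write $\psi=\prod_q\psi^{(q)}$, where the conductor of $\psi^{(q)}$ is
the power of $q$ in $m$. For $j\in\ZZ$ and $u\in\ZZ_q^*$ define
\[
  \psi_q(q^ju):=\psi^{(q)}(u)^{-1}\prod_{q'\ne q}\psi^{(q')}(q)^j .
\]
This is a locally constant character of $\QQ_q^*$. Put $\psi_\infty(a)=1$ for $a>0$
and $\psi_\infty(a)=\psi(-1)$ for $a<0$.

\begin{lemma}\label{lem-local}
The local components have the following properties.
\begin{enumerate}
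\item If $q\nmid m$, then $\psi_q(a)=\psi(q)^{\ord_qa}$.
\item The character $\psi_q$ is trivial on $1+q^m\ZZ_q$. It is trivial on $\QQ_q^*$
if and only if $\psi(q)=1$.
\item For $a\in\QQ^*$ we have $\psi_\infty(a)\prod_q\psi_q(a)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the definition. Note that for $q\mid m$ we have
$\psi(q)=0$, and $\psi_q$ is nontrivial on $\ZZ_q^*$. It suffices to check (3) for
$a=-1$ and for prime $a$, where the factors cancel by construction.
\end{proof}

The primes of $T(n)$ may divide $A(n)$ without being irregular. We therefore need to
change an index $n$ without enlarging $T(n)$. Choices of indices as in part (1) below
are familiar from the Bernoulli case; compare Rado \cite{rado}, Montgomery
\cite{montgomery}, and Mets\"ankyl\"a \cite{mets}.

\begin{lemma}\label{lem-index}
Let $N$ be a positive integer.
\begin{enumerate}
\item Let $M\ge1$ and $(c,M)=1$. There are infinitely many primes $r\equiv c\pmod M$
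with $T(Nr)=T(N)$.
\item Let $p\nmid N$. There are infinitely many $a\ge1$ with $T(Np^{a+1})=T(Np^a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the divisors $d$ of $N$ choose distinct primes $t_d\nmid MN$. By Dirichlet's
theorem there are infinitely many primes $r>\max_dt_d$ with
\[
  r\equiv c\pmod M\qquad\text{and}\qquad dr\equiv-1\pmod{t_d}\quad\text{for all } d\mid N.
\]
A divisor of $Nr$ which does not divide $N$ has the form $dr$ with $d\mid N$. The
number $dr+1$ is a proper multiple of $t_d$, so it is not prime.

(2) For each $d\mid N$ choose a prime $t_d\mid dp+1$. Then $t_d\ne p$. Let $a\ge1$ be
a multiple of all $t_d-1$. A divisor of $Np^{a+1}$ which does not divide $Np^a$ has
the form $dp^{a+1}$ with $d\mid N$. Now $dp^{a+1}+1\equiv dp+1\equiv0\pmod{t_d}$ and
$dp^{a+1}+1>t_d$, so this number is not prime.
\end{proof}

\section{Main results}

We say that a prime $p$ lies \textsl{outside} a subgroup $H$ of $(\ZZ/m\ZZ)^*$ if
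$p\nmid m$ and the class of $p$ is not in $H$.

\begin{theorem}\label{thm-euler}
Let $m>2$, and let $H$ be a proper subgroup of $(\ZZ/m\ZZ)^*$. Then infinitely many
E-irregular primes lie outside $H$.
\end{theorem}

\begin{theorem}\label{thm-quad}
Let $D<0$ be a fundamental discriminant. Let $H$ be a proper subgroup of
$(\ZZ/m\ZZ)^*$ whose fixed field in $\QQ(\mu_m)$ is not $\QQ(\sqrt D)$. Then
infinitely many $A_D$-irregular primes lie outside $H$.
\end{theorem}

Theorem \ref{thm-euler} says that the residue classes which contain infinitely many
E-irregular primes generate $(\ZZ/m\ZZ)^*$. For $m=4,3,8$ we get the following.

\begin{corl}
Each of the classes $3\pmod4$ and $2\pmod3$ contains infinitely many E-irregular
primes. So do at least two of the classes $3,5,7\pmod8$.
\end{corl}

As in the Bernoulli case, we obtain nothing about the class $1\pmod m$. The subgroup
excluded in Theorem \ref{thm-quad} is treated in Section \ref{sect-inert}. For the
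proofs we pass from subgroups to characters.

\begin{defin}\label{def-exc}
Let $A$ be admissible. A primitive Dirichlet character $\psi$ is \textsl{exceptional}
for $A$ if $\psi(p)=1$ for all but finitely many $A$-irregular primes $p$.
\end{defin}

\begin{remark}\label{rem-exc}
Suppose that only finitely many $A$-irregular primes lie outside $H$. Then every
character of $(\ZZ/m\ZZ)^*/H$ is induced by an exceptional character. In particular,
if only the trivial character is exceptional, then infinitely many $A$-irregular
primes lie outside every proper subgroup.
\end{remark}

Both theorems rest on the next proposition. It resembles Harari's formal lemma
\cite{harari}, which uses the variation of a local invariant near a divisor of
ramification. Here the variable is the index $n$.

\begin{prop}\label{prop-key}
Let $A$ be admissible and $\psi$ exceptional for $A$. Let $p$ be an odd prime, and
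suppose that $f_{p,l}$ has order $e$ at some $\xi\in\ZZ_p$. Then $\psi_p^{\,e}=1$.
In particular, if $f_{p,l}$ has a simple zero or a simple pole in $\ZZ_p$, then
$\psi(p)=1$.
\end{prop}

\begin{proof}
Let $m$ be the conductor of $\psi$. Let $S$ be a finite set of primes containing $2$,
$p$, the prime divisors of $m$, and all $A$-irregular primes $q$ with $\psi(q)\ne1$.

\smallskip
\textsl{Step 1: The product formula.} Let $n>m$ be even, and let $U$ be a finite set
of primes containing $S\cup T(n)$. If $q\notin U$, then either $\ord_qA(n)=0$, or $q$
is $A$-irregular and $\psi(q)=1$. In both cases $\psi_q(A(n))=1$. For every $q$,
\eqref{eq-adm} and Lemma \ref{lem-local}(2) give
\begin{equation}\label{eq-replace}
  \psi_q(A(n))=\psi_q(f_{q,n}(n)).
\end{equation}
Therefore Lemma \ref{lem-local}(3) yields
\begin{equation}\label{eq-product}
  \psi_\infty(A(n))\prod_{q\in U}\psi_q\big(f_{q,n}(n)\big)=1 .
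\end{equation}

\smallskip
\textsl{Step 2: An index near $\xi$.} Put $V=\xi+p^b\ZZ_p$. We choose $b\ge1$ so large
that the following holds:
\begin{enumerate}
\item[(a)] $\ord_p(q-1)\le b$ for all $q\in S$;
\item[(b)] $\ord_p\xi<b$ if $\xi\ne0$;
\item[(c)] $f_{p,l}$ is defined and nonzero on $V\setminus\{\xi\}$, and there is a
constant $\gamma\ne0$ with
\begin{equation}\label{eq-near}
  \psi_p(f_{p,l}(x))=\gamma\,\psi_p(x-\xi)^e\qquad\text{for } x\in V\setminus\{\xi\}.
\end{equation}
\end{enumerate}
Condition (c) can be met because $\psi_p$ is locally constant. Now fix an integer $n$
with
\[
  n>m,\qquad n\equiv l\pmod{p-1},\qquad n\in V\setminus\{\xi\}.
\]
It is even, since $l$ and $p-1$ are. If $\xi\ne0$, such an $n$ exists by the Chinese
remainder theorem. If $\xi=0$, take $N\equiv l\pmod{p-1}$ with $2\le N\le p-1$, and
put $n=Np^a$ with a large $a$ from Lemma \ref{lem-index}(2). In this case we have in
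addition $T(np)=T(n)$.

Let $u\in\ZZ_p^*$ or $u=p$, and put
\[
  y=\xi+u\,(n-\xi)\in V\setminus\{\xi\}.
\]
Set $w=p$ if $\xi=0$ and $u=p$, and $w=1$ in all other cases. Then
\[
  T(nw)=T(n)\qquad\text{and}\qquad y=nwc\quad\text{with } c\in\ZZ_p^* .
\]
This is clear for $\xi=0$. For $\xi\ne0$ it holds because all elements of $V$ have the
same valuation, by (b).

\smallskip
\textsl{Step 3: Moving the index at $p$ only.} Put $U=S\cup T(n)$. Let $R$ be the
largest divisor of $\prod_{q\in U}q(q-1)$ which is prime to $p$. For each $k\ge b$,
Lemma \ref{lem-index}(1) provides a prime $r_k$ with
\[
  r_k\equiv c\pmod{p^k},\qquad wr_k\equiv1\pmod{R^k},\qquad T(nwr_k)=T(n).
\]
The index $n_k=nwr_k$ is a multiple of $n$ and satisfies
\begin{equation}\label{eq-nk}
  n_k\equiv y\pmod{p^k},\qquad n_k\equiv n\pmod{nR^k}.
\end{equation}
Since $n$ and $R$ are even, $n_k\equiv n\pmod4$. Thus $A(n_k)$ and $A(n)$ have the
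same sign.

We claim that $n_k\equiv n\pmod{q-1}$ for all $q\in U$. If $q\in T(n)$, both indices
are multiples of $q-1$. If $q\in S$, then $q-1$ divides $p^bR$ by (a). The indices are
congruent modulo $R$ by \eqref{eq-nk}, and modulo $p^b$ because both lie in $V$. This
proves the claim. Hence $f_{q,n_k}=f_{q,n}$ for all $q\in U$, and for $q=p$ this
function is $f_{p,l}$.

\smallskip
\textsl{Step 4: Comparison.} Let $k\to\infty$. By \eqref{eq-nk} we have $n_k\to n$ in
$\ZZ_q$ for $q\in U\setminus\{p\}$, while $n_k\to y$ in $\ZZ_p$. The values
$f_{q,n}(n)$ and $f_{p,l}(y)$ are nonzero. So continuity gives, for large $k$,
\begin{align*}
  \psi_q(f_{q,n}(n_k))&=\psi_q(f_{q,n}(n))\qquad\text{for } q\in U\setminus\{p\},\\
  \psi_p(f_{p,l}(n_k))&=\psi_p(f_{p,l}(y)).
\end{align*}
As $T(n_k)=T(n)$, Equation \eqref{eq-product} holds for $n$ and for $n_k$ with the
same set $U$. All factors away from $p$ agree, and we conclude that
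\[
  \psi_p(f_{p,l}(y))=\psi_p(f_{p,l}(n)).
\]
By \eqref{eq-near} this means $\psi_p(u)^e=1$. Since $\ZZ_p^*$ and $p$ generate
$\QQ_p^*$, we get $\psi_p^{\,e}=1$. For $e=\pm1$, Lemma \ref{lem-local}(2) gives
$\psi(p)=1$.
\end{proof}

\begin{prop}\label{prop-two}
A character which is exceptional for $A_D$ is trivial or equal to $\chi$.
\end{prop}

\begin{proof}
Let $\psi$ be exceptional of conductor $m$. Let $p$ be any odd prime with
$\chi(p)=1$. By Theorem \ref{thm-fg}, $f_{p,0}$ has a simple zero at $0$. So
$\psi(p)=1$ by Proposition \ref{prop-key}. Regard $\psi$ and $\chi$ as characters
modulo $m|D|$. By Dirichlet's theorem, $\psi$ is trivial on the kernel of $\chi$,
which has index $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-quad}]
Suppose that only finitely many $A_D$-irregular primes lie outside $H$. By Remark
\ref{rem-exc} and Proposition \ref{prop-two}, every character of $(\ZZ/m\ZZ)^*/H$ is
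induced by $1$ or $\chi$. Then the fixed field of $H$ is $\QQ$ or $\QQ(\sqrt D)$,
contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-euler}]
Let $D=-4$. By Remarks \ref{rem-irr} and \ref{rem-exc} and Proposition
\ref{prop-two}, it remains to show that $\chi$ is not exceptional. We have
\begin{equation}\label{eq-19}
  E_{10}\equiv19\pmod{19^2}\qquad\text{and}\qquad E_{28}\equiv11\cdot19\pmod{19^2};
\end{equation}
see Appendix \ref{app-calc}. By \eqref{eq-euler-L} and Lemma \ref{lem-kummer}(2), the
function $f_{19,10}$ has a simple zero in $\ZZ_{19}$. If $\chi$ were exceptional,
Proposition \ref{prop-key} would give $\chi(19)=1$. But $\chi(19)=-1$.
\end{proof}

\begin{remark}
Mets\"ankyl\"a's theorem also follows from Proposition \ref{prop-key}. The sequence
$A(n)=-B_n/n$ is admissible with $f_{p,l}(x)=L_p(1-x,\omega^l)$, and $f_{p,0}$ has a
simple pole at $0$ for every $p$. For the Euler numbers, the trivial zeros replace
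these poles at only half of the primes. This is why one more zero is needed.
\end{remark}

\section{The inert case}\label{sect-inert}

For the subgroup left out in Theorem \ref{thm-quad}, the question is whether
infinitely many $A_D$-irregular primes are inert in $\QQ(\sqrt D)$. For most $D$ this
can be answered without computation.

\begin{theorem}\label{thm-inert}
Let $D<0$ be a fundamental discriminant. Assume one of the following:
\begin{enumerate}
\item Condition \eqref{eq-nonsing} holds for some odd prime $p$ with $\chi(p)=-1$ and
some even $l\ge2$;
\item $D=-p$ with a prime $p$;
\item $D=pD'$ with a prime $p\equiv1\pmod4$ and $\left(\frac{D'}{p}\right)=1$;
\item $D\equiv5\pmod8$.
\end{enumerate}
Then, for every $m>2$, infinitely many $A_D$-irregular primes lie outside any proper
subgroup of $(\ZZ/m\ZZ)^*$.
\end{theorem}

\begin{proof}
By Remark \ref{rem-exc} and Proposition \ref{prop-two}, we have to show that $\chi$
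is not exceptional. In the first three cases $p$ is odd and $\chi(p)\ne1$. By
Proposition \ref{prop-key} it then suffices to find a simple zero or pole of some
$f_{p,l}$.

\smallskip
Case (1): Apply Lemma \ref{lem-kummer}(2).

\smallskip
Case (2): Here $p\equiv3\pmod4$ and $\chi=\omega^{(p-1)/2}$. The number $l=(p-3)/2$ is
even and $\chi\omega^{l+1}$ is trivial. By Theorem \ref{thm-kl}, $f_{p,l}$ has a
simple pole at $-1$.

\smallskip
Case (3): The number $D'$ is a negative fundamental discriminant. Its character
$\chi'$ satisfies $\chi'(p)=1$ and $\chi=\chi'\omega^{(p-1)/2}$. The number
$l=(p-1)/2$ is even and $\chi\omega^{l+1}=\chi'\omega$. By Theorem \ref{thm-fg},
$f_{p,l}$ has a simple zero at $0$.

\smallskip
Case (4): Here $\chi(2)=-1$. Suppose that $\psi=\chi$ is exceptional. Let $S$ consist
of those primes $q$ with $\chi(q)\ne1$ which divide $2D$, are $A_D$-irregular, or
satisfy $\ord_qA_D(0)\ne0$. This set is finite and contains $2$.

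Let $q\notin S$. If $\chi(q)=1$, then $\psi_q$ is trivial. If $\chi(q)=-1$, then
$A_D(n)$ is a $q$-adic unit for every even $n\ge0$. Indeed, $q$ is not irregular, and
Lemma \ref{lem-kummer}(1) gives $A_D(n)\equiv2A_D(0)\pmod q$ for positive multiples
$n$ of $q-1$. Since $A_D(n)>0$ for $4\mid n$, Lemma \ref{lem-local} yields
\begin{equation}\label{eq-inert}
  \prod_{q\in S}\psi_q(A_D(n))=1\qquad\text{for } n\ge0,\ 4\mid n .
\end{equation}
For $q\in S$ we have $f_{q,0}(0)=(1-\chi(q))A_D(0)\ne0$. By \eqref{eq-replace} and
continuity, for large $k$,
\[
  \psi_q(A_D(k!))=\psi_q(f_{q,0}(k!))=\psi_q(1-\chi(q))\,\psi_q(A_D(0)).
\]
Comparing \eqref{eq-inert} for $n=k!$ and $n=0$, we obtain
$\prod_{q\in S}\psi_q(1-\chi(q))=1$. The factor at $q$ equals $1$ if $q\mid D$. If
$\chi(q)=-1$, it equals $\psi_q(2)=(-1)^{\ord_q2}$. So the product is $-1$, a
contradiction.
\end{proof}

\begin{corl}
The conclusion of Theorem \ref{thm-inert} holds for a set of negative fundamental
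discriminants of relative density $1$.
\end{corl}

\begin{proof}
Let $P$ be a finite set of primes $\equiv1\pmod4$. By the usual sieve for squarefree
numbers, the negative fundamental discriminants are equidistributed among the classes
modulo $\prod_{p\in P}p^2$ which are nonzero modulo each $p^2$. Condition (3) at $p$
holds for $(p-1)/2$ of the $p^2-1$ nonzero classes modulo $p^2$. So the discriminants
which fail (3) have upper relative density at most
\[
  \prod_{p\in P}\Big(1-\frac{1}{2(p+1)}\Big).
\]
This tends to $0$ as $P$ exhausts the primes $\equiv1\pmod4$.
\end{proof}

\begin{remark}
We do not settle the inert case for every $D$. Conditions (2)--(4) miss, for example,
$D=-4,-8,-15$. For such a discriminant, condition (1) reduces the question to finding
one suitable pair $(p,l)$, as was done above for $D=-4$.
\end{remark}

\section{An extension to CM fields}

Let $K$ be a CM field whose maximal real subfield $F$ has degree $g$. In this section
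$\chi$ is the quadratic character of $K/F$. For even $n\ge0$ put
$A_K(n):=L(-n,\chi)$. These numbers are rational by the theorem of Klingen and Siegel,
and $(-1)^{gn/2}A_K(n)>0$ by the functional equation.

The $p$-adic $L$-functions of Deligne and Ribet \cite{dr} give, by
\eqref{eq-def-f}, continuous functions $f_{p,l}$ on $\ZZ_p\setminus\{-1\}$ with
\[
  f_{p,l}(n)=A_K(n)\prod_{\fp\mid p}\big(1-\chi(\fp)\,\mathrm{N}\fp^{\,n}\big)
  \qquad\text{for even } n\ge0,\ n\equiv l\pmod{p-1},
\]
where $\fp$ runs through the primes of $F$ above $p$. Hence $A_K$ is admissible. If
$p$ is odd and unramified in $K$, then $f_{p,l}$ is again given by a power series over
$\ZZ_p$. As in Remark \ref{rem-irr}, such a prime is $A_K$-irregular if and only if it
divides one of $A_K(2),\ldots,A_K(p-3)$.

In place of Theorem \ref{thm-fg} we use the following result. It combines the rank one
Gross--Stark formula, proved by Dasgupta, Darmon, and Pollack \cite{ddp} and
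unconditionally by Ventullo \cite{ventullo}, with the nonvanishing of the rank one
regulator, due to Gross \cite[Prop.~2.13]{gross}.

\begin{theorem}\label{thm-gs}
Let $p$ be an odd prime such that exactly one prime of $F$ above $p$ splits in $K$.
Then $L_p(s,\chi\omega)$ has a simple zero at $s=0$.
\end{theorem}

Let $\widetilde K$ be the Galois closure of $K$. Its group permutes the $g$ pairs of
complex conjugate embeddings of $K$. It is therefore a subgroup of the group
$W_g=\{\pm1\}^g\rtimes S_g$ of signed permutations. For a non-Galois quartic CM field
it is all of $W_2$.

\begin{theorem}\label{thm-cm}
Let $g$ be even and $\Gal(\widetilde K/\QQ)=W_g$. Then, for every $m>2$, infinitely
many $A_K$-irregular primes lie outside any proper subgroup of $(\ZZ/m\ZZ)^*$.
\end{theorem}

\begin{proof}
Call a cycle of a signed permutation positive if the product of the signs along it is
$1$, and negative otherwise. Let $C\subset W_g$ be the set of elements with exactly
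one positive cycle. If $p$ is unramified in $\widetilde K$, the primes of $F$ above
$p$ correspond to the cycles of a Frobenius element at $p$. Those which split in $K$
correspond to the positive cycles.

Let $\psi$ be exceptional for $A_K$. By Theorem \ref{thm-gs} and Proposition
\ref{prop-key}, $\psi(p)=1$ for every odd unramified $p$ with Frobenius in $C$. Let
$M$ be the compositum of $\widetilde K$ and the field of $\psi$. By Chebotarev's
theorem, $\psi$ is trivial on the whole preimage of $C$ in $\Gal(M/\QQ)$. This
preimage is a nonempty union of cosets of $\Gal(M/\widetilde K)$. Thus $\psi$ is a
character of $W_g$ which is trivial on $C$.

The characters of $W_g$ are $1$, $\varepsilon$, $\delta$, and $\varepsilon\delta$.
Here $\varepsilon$ is the sign of the underlying permutation and $\delta$ is the
product of all $g$ signs. The set $C$ contains a positive $g$-cycle, on which
$(\varepsilon,\delta)=(-1,1)$ because $g$ is even. It also contains the product of a
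positive $(g-1)$-cycle and a disjoint negative $1$-cycle, on which
$(\varepsilon,\delta)=(1,-1)$. Hence $\psi$ is trivial, and Remark \ref{rem-exc}
completes the proof.
\end{proof}

\appendix
\section{Calculations}\label{app-calc}

The congruences \eqref{eq-19} can be read off from
\[
  E_{10}=-50521,\qquad E_{28}=1252259641403629865468285 .
\]
They can also be checked by hand without these values. For an odd prime $p=2h+1$,
\[
  \frac{\cosh pz}{\cosh z}=\sum_{r=-h}^{h}(-1)^{h-r}e^{2rz}.
\]
For even $n>0$, comparing the coefficients of $z^n/n!$ gives the known congruence
\begin{equation}\label{eq-sum}
  E_n\equiv(-1)^h\,2^{n+1}\sum_{r=1}^{h}(-1)^rr^n\pmod{p^2};
\end{equation}
see \cite[Eq.~(1.1)]{mcintosh}. We take $p=19$ and $h=9$.

\begin{tablenv}
The residues of $r^n$ modulo $361$, and their alternating sums.
\begin{center}
\begin{tabular}{|c|*{9}{r}|r|}\hline
$r$      & 1 & 2   & 3   & 4   & 5   & 6   & 7   & 8   & 9   & $\sum(-1)^rr^n$\\ \hline\hline
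$n=10$   & 1 & 302 & 206 & 232 & 214 & 120 & 330 & 30  & 199 & $-266$\\ \hline
$n=28$   & 1 & 188 & 263 & 327 & 271 & 348 & 254 & 106 & 218 & $-38$\\ \hline
\end{tabular}
\end{center}
\end{tablenv}

Now \eqref{eq-sum} gives
\[
  E_{10}\equiv2\cdot302\cdot266\equiv19,\qquad
  E_{28}\equiv2\cdot188\cdot38\equiv209=11\cdot19\pmod{361}.
\]

\end{document}
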